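# Global synchronization on star-like graphs and the forward critical coupling at a large number of rays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the upper end of the hysteresis region for the Kuramoto model on a star with $n$ rays of length $p$, with internal frequencies equal to degrees. The forward critical coupling has been reported to be $(n-1)/\sqrt{2n+1}\approx0.707\sqrt n$. We prove that, for every fixed $p$, the coupling beyond which all trajectories synchronize is $(c_*+o(1))\sqrt n$, where $c_*=0.76515\ldots$ is $\sqrt2$ times the maximum of the Dawson integral. The threshold is approached by states in which almost all rays form two antipodal clusters. On the simple star, a set of initial conditions of positive measure stays desynchronized up to the same threshold. We also obtain a bound for all $n$ and $p$, which shows that the $\mathbb Z_p$-symmetric states of large long stars can attract almost every trajectory.

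## I. INTRODUCTION

When the frequencies of Kuramoto oscillators [1] are tied to the degrees of the nodes, synchronization can set in through a first order transition with hysteresis [2] (see [3] for a review). The star graph is the basic example [2,4]. At the backward coupling $\lambda_b$ the synchronized state ceases to exist, and on a tree this value follows from a linear problem [5]. The forward coupling $\lambda_f$ was characterized by Zou *et al.* [6] as the point beyond which the synchronized state attracts globally. It is harder to find, since it concerns all trajectories.

For a star with $n$ leaves, Ref. [6] argued that $\lambda_f\propto\sqrt n$ and fitted the prefactor to simulations. Vlasov, Zou and Pereira [7] applied the Watanabe–Strogatz reduction [8,9], assuming uniformly distributed constants of motion, and obtained the value

$$\frac{n-1}{\sqrt{2n+1}}\sim\sqrt{n/2}.\tag{1}$$

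Alexandrov, Arkhipov and Gorsky [10] studied the long star, whose rays have $p$ nodes and to which this reduction does not apply. They computed $\lambda_b$ and concluded from simulations that (1) remains the forward coupling. They also found synchronized states with emerging $\mathbb Z_p$ symmetry. To our knowledge, the threshold of global synchronization has not been determined rigorously even for $p=1$.

In this note we find its exact large $n$ asymptotics for every fixed $p$. It exceeds (1) by about 8%. The reason is that the neighbors of the hub can have a small order parameter and a large second harmonic, and such configurations resist synchronization longer than uniform ones. The main work is to show that no configuration resists longer than two antipodal clusters. We start from the periodic Lyapunov functions of Bakaev and Guzh [11] and combine them with a large $n$ limit and a weight built from the Dawson integral.

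Section II states the results and constructs the desynchronized states. Section III proves global synchronization and treats the decorated star and the $\mathbb Z_p$-symmetric states. Open questions are collected in the Discussion.

## II. HYSTERESIS ON STAR-LIKE GRAPHS

### A. General remarks

The model is

$$\frac{d\theta_i}{dt}=d_i+\lambda\sum_jA_{ij}\sin(\theta_j-\theta_i),$$

where $A$ is the adjacency matrix and $d_i$ is the degree. The long star has $N=np+1$ nodes, with $n\ge2$. Let $\theta_{ak}$ be the phase on ray $a$ at distance $k$ from the hub, so that $\theta_{a0}$ is the hub phase. For $1\le k\le p$ put

$$\psi_{ak}=\theta_{a,k-1}-\theta_{ak},\qquad f_k=1-\frac{2(p+1-k)}N,$$

$$\sigma_{ak}=\sin\psi_{ak}-f_k/\lambda,\qquad s_{ak}=\sigma_{ak}-\sigma_{a,k+1},$$

with $\sigma_{a,p+1}=0$. We usually omit $a$ and write $\langle\cdot\rangle$ for the average over rays. With $|s|^2=\sum_ks_k^2$ we have $|\sigma_k|\le\sum_j|s_j|\le\sqrt p\,|s|$.

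Set $\tau=nt$, $\varepsilon=\lambda/n$ and $\mu=\lambda^2/n$, and let a dot denote $d/d\tau$. In the frame rotating with the mean frequency $\Omega=2np/N$, node $k$ has velocity $\varepsilon s_k$ and the hub has velocity

$$\nu=-\lambda\langle\sigma_1\rangle=f_1-\lambda\langle\sin\psi_1\rangle .$$

The equations of motion become

$$\dot\psi_1=\nu-\varepsilon s_1,\qquad \dot\psi_k=\varepsilon(s_{k-1}-s_k)\quad(k\ge2).\tag{2}$$

Equilibria are given by $\sigma=0$, which yields the known value $\lambda_b=f_p$ [5,10]. System (2) has the form $\dot\psi=-K\sigma$, where $K$ is $\varepsilon$ times the positive definite edge Laplacian of the tree. The Jacobian $-K\,\mathrm{diag}(\cos\psi)$ therefore has the inertia of $-\mathrm{diag}(\cos\psi)$. For $\lambda>\lambda_b$ there are $2^{np}$ hyperbolic equilibria, and only $\psi_k=\arcsin(f_k/\lambda)$ is stable.

We say that a solution *locks* if it converges to an equilibrium of (2), and define

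$$\lambda_f(n,p)=\sup\{\lambda:\ \text{some solution does not lock}\}.$$

Above $\lambda_f$ almost every solution tends to the stable equilibrium, because the other equilibria have stable manifolds of measure zero.

The Dawson integral $F(x)=e^{-x^2}\int_0^xe^{t^2}dt$ has a single critical point on $x>0$. It is a maximum, located at $x_0=0.92413\ldots$, with $F(x_0)=1/(2x_0)$ [12]. The only numerical input below is $0.924<x_0<0.925$. Put

$$c_*=\sqrt2F(x_0)=0.76515\ldots,\qquad \mu_*=c_*^2=\frac1{2x_0^2}.$$

Fix $0<c_1<c_2<c_*<c_3$. We prove the following three statements.

**(A)** *Let $p$ be fixed and $n$ sufficiently large. For every $\lambda\in[c_1\sqrt n,c_2\sqrt n]$ there is a periodic solution in which the hub drifts relative to all other nodes. For every $\lambda\ge c_3\sqrt n$ all solutions lock. Hence*

$$\lim_{n\to\infty}\lambda_f(n,p)/\sqrt n=c_*.\tag{3}$$

**(B)** *Let $p=1$ and $n$ be sufficiently large. For almost every $\lambda\in[c_1\sqrt n,c_2\sqrt n]$, the initial conditions that never lock have positive Lebesgue measure.*

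**(C)** *For all $n\ge2$ and $p\ge1$, every solution locks if*

$$\lambda\ge3\sqrt n+9\sqrt p+14.\tag{4}$$

Both halves of (A) use the functions

$$E(Y)=e^{Y^2/2\mu},\qquad C(Y)=\frac1{\mu E(Y)}\int_0^YE=\sqrt{\frac2\mu}\,F\Big(\frac Y{\sqrt{2\mu}}\Big).$$

The function $C$ is odd and satisfies

$$\mu C'=1-YC,\qquad \max C=\sqrt{\mu_*/\mu}.\tag{5}$$

### B. Long star graph

Let $\mu<\mu_*$. Divide the rays into three clusters $j=1,2,3$ of sizes $n_1=n_2$ and $n_3=\sqrt n+O(1)$, where $n_3\equiv n\pmod 2$. Rays in one cluster have identical phases, a property preserved by (2). Write

$$\psi_{11}=\varphi,\quad\psi_{21}=\varphi+\pi+\varepsilon\eta,\quad\psi_{31}=\varphi-\Phi,\quad\psi_{jk}=\varepsilon\zeta_{jk}\ \ (k\ge2).$$

With $\kappa=\varepsilon n_3=\sqrt\mu+o(1)$, the hub velocity is

$$\nu=f_1+\frac{\mu-\kappa\varepsilon}{2\varepsilon}\big[\sin(\varphi+\varepsilon\eta)-\sin\varphi\big]-\kappa\sin(\varphi-\Phi),$$

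and

$$\dot\varphi=\nu-\varepsilon s_{11},\quad\dot\eta=s_{11}-s_{21},\quad\dot\Phi=\varepsilon(s_{31}-s_{11}),\quad\dot\zeta_{jk}=s_{j,k-1}-s_{jk}.$$

Substitute $1/\lambda=\varepsilon/\mu$ and regard $\varepsilon,\mu,\kappa,f_k$ as independent parameters. The system is then analytic, including at $\varepsilon=0$.

At $\varepsilon=0$ and $f_k=1$, the variables $y=\mu\eta/2+\kappa\sin\Phi$ and $x=\kappa\cos\Phi$ obey

$$\dot\varphi=\nu=1+y\cos\varphi-x\sin\varphi,\qquad\dot y=\mu\sin\varphi,\qquad\dot x=0,\tag{6}$$

and $\dot\zeta$ does not depend on $\zeta$. By (5), $C$ reaches the value 1 while $C'$ is still positive. On this branch the relations

$$C(-y)=\cos\varphi,\qquad\Phi=\pi/2\tag{7}$$

define a periodic orbit of (6), with $\nu=\mu C'(-y)>0$.

To continue this orbit to finite $n$, start at $\varphi=0$ and let $\oint$ denote integration until $\varphi=2\pi$. Put $I_{jk}=\oint\sigma_{jk}d\tau$ and $I=(I_{11}+I_{21})/2p$. On the initial values of $(\eta,\Phi,\zeta)$ we impose the equations

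$$G:=(I_{11}-I_{21},\ I_{31}-I_{11})=0,\qquad\frac{I_{jk}-(p+1-k)I}\varepsilon=0\quad(k\ge2).\tag{8}$$

They imply $\oint s_{jk}d\tau=I$ for all $j,k$, so the solution is periodic. They are analytic at $\varepsilon=0$, because $\sigma_{11}+\sigma_{21}$ and the $\sigma_{jk}$ with $k\ge2$ vanish there.

At $\varepsilon=0$, each equation of the second group has the form $T\zeta_{jk}(0)+(\text{function of }\eta(0),\Phi)=0$, where $T=\oint d\tau$. These equations determine $\zeta(0)$ nondegenerately. The first group does not involve $\zeta$ and reads

$$G=\big(2P_s,\ (\cos\Phi-1)P_s-\sin\Phi\,P_c\big),$$

where $P_s=\oint\sin\varphi\,d\tau$ and $P_c=\oint\cos\varphi\,d\tau$. Both integrals vanish on (7), since $\nu$ is $\pi$-periodic in $\varphi$ there.

It remains to compute the Jacobian of $G$. From (6),

$$\frac d{d\tau}\Big[\mu E(y)\cos\varphi+\int_0^yE\Big]=\mu xE(y)\sin^2\varphi .$$

The $y$-derivative of the bracket is $E\nu>0$ at $\varphi=0$, and $\mu P_s$ is the increment of $y$ over one turn. Hence $\partial P_s/\partial y(0)=0$ and $\partial P_s/\partial x>0$ at (7). Moreover,

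$$\frac{\partial P_c}{\partial y(0)}=-\int_0^{2\pi}\frac{\cos^2\varphi}{\nu^2}\,\frac{\partial y(\varphi)}{\partial y(0)}\,d\varphi<0,$$

because $y(\varphi)$ solves a scalar equation. Since $\det\partial(y,x)/\partial(\eta,\Phi)=-\mu\kappa/2$, we obtain

$$\det\frac{\partial G}{\partial(\eta,\Phi)}=\mu\kappa J(\mu),\qquad J=-\frac{\partial P_s}{\partial x}\frac{\partial P_c}{\partial y(0)}>0.\tag{9}$$

The implicit function theorem now solves (8) for all large $n$, uniformly in $\mu\in[c_1^2,c_2^2]$. This proves the first half of (A). In these states all nodes on the rays share one mean frequency, while the hub gains $2\pi$ on them in every period.

### C. Simple star graph

For $p=1$ all angles obey the same equation $\dot\psi_a=\nu+\varepsilon f_1/\lambda-\varepsilon\sin\psi_a$. Thus $\psi_a=g_\tau(\xi_a)$, where $g_\tau$ is a Möbius map of the circle and the $\xi_a$ are constant [8,9]. Near the orbit of Sec. II B, fix one $\xi_a$ in each cluster. Then $g$ and the other $n-3$ constants are analytic coordinates, and the constants label three-dimensional invariant manifolds.

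The flow on each manifold preserves a volume. Indeed, the generators of the group preserve Haar measure, so the divergence equals the derivative of $\nu$ along rigid rotations. This derivative is

$$-\varepsilon\sum_a\cos\psi_a=\frac d{d\tau}\sum_a\ln g_\tau'(\xi_a).$$

The density $\prod_ag'(\xi_a)^{-1}$ is therefore invariant, and the return map to $\varphi=0$ preserves an analytic area form.

On the three-cluster manifold the return map is $(\eta,\Phi)\mapsto(\eta+G_1,\Phi+\varepsilon G_2)$. At the fixed point its determinant is 1, so by (9) its trace is

$$2-\varepsilon\det\frac{\partial G}{\partial(\eta,\Phi)}=2-\frac{\mu^2J(\mu)+o(1)}{\sqrt n}.$$

The fixed point is thus elliptic. The function $J$ is analytic and positive on $(0,\mu_*)$. As $\mu\to0$ the orbit (7) tends to $y=0$ and $J\to\pi^2$, so $\mu^2J$ is not constant on any interval. For large $n$ the trace is consequently a nonconstant analytic function of $\lambda$, and the rotation number is Diophantine for almost every $\lambda$.

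Fix such a $\lambda$. The fixed point continues analytically to nearby values of the constants $\xi_a$. Its trace is either independent of them or a nonconstant analytic function of them. In both cases the rotation number is Diophantine on almost every nearby manifold.

By Herman's last geometric theorem [13], an elliptic fixed point of a smooth area-preserving planar map with Diophantine rotation number is Lyapunov stable. No twist condition is needed. Almost every nearby manifold therefore contains an open set of solutions that stay near the periodic orbit forever. Fubini's theorem gives (B).

## III. GLOBAL SYNCHRONIZATION AT STRONG COUPLING

### A. Bound at finite $n$ and $p$

Assume $\lambda\ge10$, so that $|\sigma_k|\le1.1$. Summation by parts in (2) gives the dissipation rate

$$D:=\nu^2+\mu\langle|s|^2\rangle=\frac d{d\tau}\Big\langle\sum_k(\lambda\cos\psi_k+f_k\psi_k)\Big\rangle .$$

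If $\int_0^\infty D\,d\tau<\infty$, then $D\to0$ because $\dot D$ is bounded. Since there are finitely many equilibria, the solution then locks.

Write $\simeq$ for equality up to the $\tau$-derivative of a function on the torus. The device of [11] is that $g(\psi)\dot\psi\simeq\bar g\dot\psi$ for any periodic $g$ with mean $\bar g$. We apply it to

$$g_k=2f_k\sigma_k\sin\psi_k=2f_k\sigma_k^2+2f_k^2\sigma_k/\lambda,$$

whose mean is $f_k$. With $g_{p+1}=0$ this gives

$$D\simeq\nu\langle g_1\rangle+r,\qquad r=\varepsilon\Big\langle\sum_ks_k(g_{k+1}-g_k)\Big\rangle,\qquad|r|\le\frac{8D}\lambda.\tag{10}$$

The estimate follows from $|g_{k+1}-g_k|\le4.6|s_k|+2.6(2/N)|\sigma_k|$, together with $\sum_k|s_k\sigma_k|\le p|s|^2$, $2p<N$ and $\varepsilon\langle|s|^2\rangle\le D/\lambda$.

Next, $\nu\langle g_1\rangle\simeq f_1\langle\dot\psi_1\rangle+\varepsilon\langle g_1s_1\rangle$, and the last term is at most $2\sqrt p\,D/\lambda$ in modulus. To estimate the first term, let $H(x)=x|x|$. For $x\ge0$ one has $H(x+b)+H(x-b)\ge2x^2$. Hence the mean $\bar H$ of $\sin\psi_1H(\sigma_1)$ over $\psi_1$ is at least the mean of $|\sin\psi_1|^3$, which is $4/(3\pi)$. Integration by parts gives

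$$\bar H\dot\psi_1\simeq\sin\psi_1\,[H(\sigma_1)-H(\sigma_2)]\,\dot\psi_1+2\cos\psi_1\,|\sigma_2|\,\dot\sigma_2 .$$

The modulus of the right side is at most $2.2|\nu||s|+\varepsilon(2.2+2\sqrt{2p})|s|^2$. Also $|\nu|\langle|s|\rangle\le\sqrt n\,D/(2\lambda)$. Altogether $D\simeq\tilde D$, where

$$|\tilde D|\le\Big[8+2\sqrt p+\frac{3\pi}4\big(1.1\sqrt n+2.2+2\sqrt{2p}\big)\Big]\frac D\lambda .$$

Under (4) the bracket is smaller than $\lambda$, so $\int_0^\infty D\,d\tau$ is finite. This proves (C).

### B. Large $n$ limit

We prove the second half of (A) by contradiction. Suppose that $p$ is fixed and that non-locking solutions with $\lambda\ge c_3\sqrt n$ exist along a sequence $n\to\infty$. By (C), we may assume that $\lambda^2/n$ tends to a finite limit $\mu>\mu_*$.

Put $u=\lambda\langle\cos\psi_1\rangle$. From (2),

$$\dot u=\nu(\nu-f_1)+\mu\langle s_1\sin\psi_1\rangle,\qquad\dot\nu=-u\nu+\mu\langle s_1\cos\psi_1\rangle.\tag{11}$$

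With $\vartheta=\int_0^\tau\nu$ and $X=[u+i(\nu-f_1)]e^{i\vartheta}$, this is equivalent to

$$\dot X=i\mu\langle s_1e^{i(\vartheta-\psi_1)}\rangle.\tag{12}$$

In particular, $u$ and $\nu$ grow at most linearly in $\tau$, uniformly in $n$.

Describe the state by $z=(u,\nu,\rho)$, where $\rho$ is the empirical distribution of $(\psi_1,\dots,\psi_p)$ over the rays. Probability measures on the $p$-torus form a compact metrizable space in the weak topology. Define the *limit flow* $S_\tau$ by (11) with $f_1=1$, $\sigma_k=\sin\psi_k$ and $\langle\cdot\rangle=\int\cdot\,d\rho$. In this flow $\rho$ is translated in $\psi_1$ with velocity $\nu$, and the other angles are frozen.

The neglected terms tend to zero. By Gronwall's inequality for $(u,\nu,\vartheta)$, the true evolution therefore approaches $S_\tau$ uniformly on compact sets of states and times. The zeros of $D$ are fixed points of $S_\tau$, so the open set $\mathcal U=\{D>0\}$ is invariant.

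A non-locking solution may spend most of its time near equilibria, so we normalize averages by dissipation instead of time. Choose $T_n$ with $\int_0^{T_n}D\,d\tau=n$, and define measures $\mathfrak m_n$ by

$$\int B\,d\mathfrak m_n=\frac1n\int_0^{T_n}B(z(\tau))\,d\tau .$$

They are uniformly bounded on each compact subset of $\mathcal U$ for large $n$. A subsequence converges vaguely to a Radon measure $\mathfrak m$ on $\mathcal U$, with $\int D\,d\mathfrak m\le1$.

The measure $\mathfrak m$ is invariant under the limit flow. To see this, take $B\in C_c(\mathcal U)$ and fix $\tau_0$. The difference $B(z(\tau+\tau_0))-B(S_{\tau_0}z(\tau))$ tends to zero uniformly, and it vanishes unless $z(\tau)$ lies in a fixed compact subset of $\mathcal U$. A time shift by $\tau_0$ changes $\int B\,d\mathfrak m_n$ only by $O(1/n)$. Hence $\int B\circ S_{\tau_0}\,d\mathfrak m=\int B\,d\mathfrak m$.

Now let $W=2f_1\nu\langle\sigma_1^2\rangle$, which plays the role of the work done by the hub. We have $\nu\langle g_1\rangle=W-2f_1^2\nu^2/\lambda^2$. The function whose derivative is omitted in (10) is $O(\lambda)=o(n)$. Therefore $\int W\,d\mathfrak m_n\to1$.

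We must check that none of this integral is lost in the limit. By (11),

$$\frac d{d\tau}\Big[\frac{\nu^2\tanh u}{1+\nu^2}\Big]=-Q+O(D),\qquad Q=\frac{2\nu^2\,u\tanh u}{(1+\nu^2)^2}\ge0 .$$

Here we used $|\nu|\langle|s|\rangle=O(D)$ and $|\dot u|=O(1+\nu^2)$. Thus $\int Q\,d\mathfrak m_n$ is bounded, and $\int Q\,d\mathfrak m$ is finite.

Since $|W|\le2|\nu|\min(4,pD/\mu)$, for small $\delta>0$ we have $|W|=O(\delta D)$ whenever $|\nu|\le\delta$ or $|\nu|\ge1/\delta$. For the remaining $\nu$ we have $|W|\le\delta Q$ once $|u|$ is large enough. So outside a compact subset of $\mathcal U$ the integral of $|W|$ is $O(\delta)$, both uniformly in $n$ and for $\mathfrak m$. We conclude that

$$\int W\,d\mathfrak m=1\ge\int D\,d\mathfrak m.\tag{13}$$

The next two subsections show that no such invariant measure exists when $\mu>\mu_*$.

### C. Dawson weight

We need an even, $\pi$-periodic $C^2$ function $h(\chi)$ with the following properties. Put

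$$w=h+h'',\qquad\Gamma=h\sin\chi+h'\cos\chi,\qquad k_M=\tfrac12(1-M)h+M\Gamma\sin\chi .$$

Then, for all $M\in[0,1]$, we require

$$w\ge\mu_*,\qquad k_M\ge\tfrac12\mu_*(1-M\cos2\chi),\tag{14}$$

$$\int_0^{\pi/2}2\sqrt{\mu_*wk_M}\,d\chi\ge\int_0^{\pi/2}w\,d\chi.\tag{15}$$

In this subsection $E$ and $C$ are taken at $\mu_*$. Then $C$ increases from 0 to 1 on $[0,1]$, with $C'(1)=0$ and $C''(1)=-1/\mu_*$. For $0\le\chi\le\pi/2$ define $Y(\chi)\in[0,1]$ by $C(Y)=\cos\chi$, and set

$$v=1-Y\cos\chi=\mu_*C'(Y),\qquad w=\frac{\mu_*E(Y)\sin\chi}v=-E(Y)\frac{dY}{d\chi}.$$

The value of $C''(1)$ gives $v/\sin\chi\to\sqrt{\mu_*}$ as $\chi\to0$, so $w$ is continuous. Define

$$h(\chi)=\sin\chi\int_0^\chi w(t)\cos t\,dt+\cos\chi\int_\chi^{\pi/2}w(t)\sin t\,dt.\tag{16}$$

Then $h+h''=w$ and $h'(0)=h'(\pi/2)=0$. Thus $h$ has an even, $\pi$-periodic $C^2$ extension, and $\int h=\int w$ over $[0,\pi/2]$. Differentiation also shows that $\Gamma=\int_0^\chi w\cos t\,dt=vE$.

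*Pointwise bounds.* We claim that

$$\sqrt{\mu_*}\sin\chi\le v\le\sin\chi .$$

The left inequality follows by integrating $v\,dv/d\chi=vY\sin\chi+\mu_*\sin\chi\cos\chi$ from $\chi=0$. The right inequality is equivalent to $C\le\bar C:=2Y/(1+Y^2)$. By (5),

$$\frac d{dY}\big[E(\bar C-C)\big]=\frac{E\,(1-Y^2)(2\mu_*-1-Y^2)}{\mu_*(1+Y^2)^2}.$$

The function $E(\bar C-C)$ vanishes at $Y=0$ and $Y=1$, and it first increases and then decreases. It is therefore nonnegative, which proves the claim.

It follows that $\mu_*E\le w\le\sqrt{\mu_*}E$. In particular $w\ge\mu_*$, $h\ge\mu_*$ and $\Gamma\ge\mu_*\sin\chi$, which give (14). Since $E$ decreases with $\chi$, (16) also gives $h\le E(v\sin\chi+\sqrt{\mu_*}\cos^2\chi)\le E$. Hence

$$0.76^2<\mu_*\le\frac wh\le\frac{E(1)}{\sqrt{\mu_*}}=\sqrt2\,x_0e^{x_0^2}<1.76^2.\tag{17}$$

The left side of (15) is concave in $M$, so it suffices to check the two endpoints.

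*The case $M=1$.* Let $Z=\int w\,d\chi=\int_0^1E\,dY=\mu_*E(1)$. Two integrations by parts give

$$\int_0^1YEC\,dY=\frac Z{2\mu_*}-\frac{E(1)-Z}2=\frac Z2 .$$

The left side of (15) equals

$$2\mu_*\int_0^{\pi/2}E\sin\chi\,d\chi=2\int_0^1E\,(1-YC)\,dY=Z.$$

So (15) holds with equality.

*The case $M=0$.* By (17), $(\sqrt w-0.76\sqrt h)(1.76\sqrt h-\sqrt w)\ge0$, that is, $2.52\sqrt{wh}\ge w+1.3376\,h$. Since $\int h=Z$, we get $\int\sqrt{wh}\ge0.927Z>x_0Z$. The left side of (15) equals $x_0^{-1}\int\sqrt{wh}$, so (15) holds here as well.

### D. Dissipation exceeds work

We return to the limit flow with $\mu>\mu_*$. It conserves

$$M=|\langle e^{2i\psi_1}\rangle|,\qquad\Delta=\Big\langle\sum_{k\ge2}s_k^2\Big\rangle .$$

Along an orbit write $\langle e^{2i\psi_1}\rangle=Me^{2i\chi}$ with $\dot\chi=\nu$. Then $W=\nu(1-M\cos2\chi)$. With $U=u+\frac M2\sin2\chi$, Eq. (11) gives

$$D-W=\dot U+\mu\Delta-\mu\langle s_1\sigma_2\rangle.\tag{18}$$

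If $\Delta=0$, then $\sigma_2=0$ and $s_1=\sin\psi_1$ hold $\rho$-almost everywhere, so

$$D=\nu^2+\tfrac12\mu(1-M\cos2\chi).$$

On such orbits there is a Lyapunov function. By (15), we can choose $\beta\in(0,1]$ so that $\gamma=2\beta\sqrt{\mu_*wk_M}$ has the same mean as $w$. Put

$$\Lambda=u\,h(\chi)+(\nu-1)h'(\chi)+\int_0^\chi(w-\gamma),$$

which is $\pi$-periodic in $\chi$. Equations (11) and (14), with the inequality between arithmetic and geometric means, give

$$\dot\Lambda=w\nu^2+\mu k_M-\gamma\nu\ge\Big(1-\sqrt{\mu_*/\mu}\Big)(w\nu^2+\mu k_M)\ge\alpha D,\tag{19}$$

where $\alpha=\mu_*(1-\sqrt{\mu_*/\mu})>0$.

Write $\hat B(z)=\int_{-\infty}^\infty B(S_\tau z)\,d\tau$. We use the Hopf decomposition in the following form [14]. If a flow on a separable metric space preserves a $\sigma$-finite measure and $D>0$ is integrable, then almost every point with $\hat D=\infty$ is recurrent. This means that it returns to each of its neighborhoods at arbitrarily large positive times. We treat the two invariant sets $\{\hat D=\infty\}$ and $\{\hat D<\infty\}$ separately.

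*Orbits with $\hat D=\infty$.* A recurrent orbit in $\mathcal U$ cannot have $\Delta=0$. Otherwise (19) would force $\Lambda\to\infty$, whereas $\Lambda$ is bounded at the return times.

So let $\Delta>0$, and label the rays by their initial angles. Let $\Pi$ be the orthogonal projection in $L^2(\rho(0))$ onto the span of $\cos\psi_1(0)$ and $\sin\psi_1(0)$. This span contains $\sin\psi_1(\tau)$, and $\sigma_2$ does not depend on time. Since $s_1=\sin\psi_1-\sigma_2$,

$$\langle s_1\sigma_2\rangle=\langle s_1\Pi\sigma_2\rangle-\langle(\sigma_2-\Pi\sigma_2)^2\rangle\le\langle s_1\Pi\sigma_2\rangle .$$

By (12), the last expression is the derivative of a fixed real-linear function of $X$. Both $X$ and $U$ are bounded at the return times. Hence (18) shows that the time average of $D-W$, when it exists, is at least $\mu\Delta$.

Each invariant set $\{\Delta\ge1/j\}$ has finite measure, because $D\ge\mu\Delta$. We apply Birkhoff's theorem on these sets and let $j\to\infty$. The integral of $D-W$ over $\{\hat D=\infty\}$ is therefore strictly positive, unless this set is null.

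*Orbits with $\hat D<\infty$.* Here $\Delta=0$ and $M=1$, since otherwise $D$ has a positive lower bound along the orbit. Because $|W|=O(D)$, the derivative $\dot U=D-W$ is integrable, so $u$ is bounded.

Choose sequences of times tending to $\pm\infty$ along which $D\to0$. Along them $\sin\chi\to0$, and hence $\Lambda-h(0)U\to0$. Comparing the increments of $\Lambda$ and $U$ and using (19), we find

$$h(0)\,(\hat D-\hat W)\ge\alpha\hat D .$$

Invariance of $\mathfrak m$ and Fubini's theorem now give

$$\int_{\hat D<\infty}(D-W)\,d\mathfrak m=\int_{\hat D<\infty}\frac{\hat D-\hat W}{\hat D}\,D\,d\mathfrak m\ge\frac\alpha{h(0)}\int_{\hat D<\infty}D\,d\mathfrak m .$$

By (13) the measure $\mathfrak m$ is nonzero, so the two cases together yield $\int(D-W)\,d\mathfrak m>0$. This contradicts (13) and completes the proof of (A).

The argument also explains the earlier value (1). Suppose that the non-locking solutions satisfy $\sup_\tau|\langle e^{2i\psi_1}\rangle|\to0$ as $n\to\infty$. Then only $M=0$ occurs, and $h\equiv1$ satisfies (14) and (15) with $1/2$ in place of $\mu_*$. Such isotropic solutions therefore require $\lambda\le(1+o(1))\sqrt{n/2}$.

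### E. Decorated star graph

Let link $k$ of each ray consist of $m_k\ge1$ parallel bonds, with $m_1=1$. This includes the decorated star of [10]. Equations (2) keep their form with

$$\sigma_k=m_k\sin\psi_k-f_k/\lambda,\qquad f_k=\sum_{j=k}^p(\Omega-d_j),$$

where $\Omega$ is the mean degree. For fixed $p$ and $m_k$, the $f_k$ converge as $n\to\infty$, and $f_1=1-\Omega/n\to1$.

In Sec. II B the coefficient of $\zeta_{jk}(0)$ becomes $m_kT$, while (6) and (9) are unchanged. In Sec. III A we take $g_k=2f_k\sigma_k\sin\psi_k/m_k$, which is $O(|s|)$. The same estimates give $r=O(D/\lambda)$ and $\lambda_f=O(\sqrt n)$. Sections III B–D use only that the $\sigma_k$ with $k\ge2$ are continuous functions of the frozen angles. Hence (3) holds for the decorated star with the same constant $c_*$.

### F. Global attraction of the $\mathbb Z_p$-symmetric states

The cyclic patterns found in [10] appear on the long star at $\lambda=\csc(2\pi\ell/p)$, with integer $\ell$. For $1\le\ell<p/4$ the stable equilibrium satisfies

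$$\Big|\theta_{a0}-\theta_{ak}-\frac{2\pi\ell k}p\Big|\le\sum_{j=1}^p\frac{1-f_j}{\sqrt{\lambda^2-1}}\le\frac{p+1}n\tan\frac{2\pi\ell}p .$$

By (C), this equilibrium attracts almost every initial condition whenever $\csc(2\pi\ell/p)$ satisfies (4).

In the regime $n=p$ considered in [10], this holds for all $1\le\ell\le\sqrt p/100$. Almost every trajectory then converges to a state within $O(p^{-1/2})$ of the pattern with $\mathbb Z_q$ symmetry, where $q=p/\gcd(p,\ell)$.

## IV. DISCUSSION

For stars, long stars and decorated stars with rays of fixed length, global synchronization begins at $\lambda=(c_*+o(1))\sqrt n$. The constant does not depend on the interior of the rays. It is set by the antipodal configurations $M=1$, for which (15) is an equality. The smaller value (1) bounds the states with vanishing second harmonic.

These results are compatible with the simulations of [6,7,10]. Independent uniform initial phases have $M$ of order $n^{-1/2}$, so a particular numerical protocol can jump to synchrony below $\lambda_f$. Statement (B) shows that on the simple star the larger threshold persists even when sets of measure zero are ignored.

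For $p\ge2$ we have not determined the stability of the three-cluster states. It remains open whether almost every trajectory of the long star locks already above $(1+o(1))\sqrt{n/2}$. It would also be interesting to find the finite $n$ corrections to (3), and to decide whether the term $\sqrt p$ in (4) can be removed.
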